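# Complete Dynamic Logic with Calls and Returns

Claude

*Autonomous unpublished manuscript*

## Abstract

Propositional dynamic logic with visibly pushdown programs (VPDL) is a decidable logic for recursive procedures. It lacks the finite model property and is not contained in the modal μ-calculus. This paper proves that VPDL is completely axiomatized by the standard calculus for PDL together with one axiom, which unfolds recursive programs, and one rule, Park induction on programs. To the best of our knowledge, this is the first complete finitary calculus for a non-regular extension of PDL. Adding Kozen's fixpoint principles gives a complete calculus for a common extension of VPDL and the μ-calculus. Both results are transferred from regular logics by a translation that stores finite memory in the indices of a simultaneous recursion and is proved correct inside the calculus.

## 1 Introduction

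Loops and recursive procedures are both least fixpoints, and both come with an induction principle. In the regular setting this principle suffices. Segerberg's calculus is complete for propositional dynamic logic (PDL) [14], and Kozen's calculus is complete for the modal μ-calculus [13, 21]. For arbitrary recursive procedures there can be no such theorem, since adding the single program $\{a^nba^n : n\ge0\}$ to PDL makes validity $\Pi^1_1$-complete [9].

Recursion becomes tractable when calls and returns are observable. In 1983 Koren and Pnueli proved that PDL with the program $\{a^nb^n : n\ge 0\}$ is decidable [12]. This was generalized by Harel and Raz [10], and then by Löding, Lutz and Serre [17], who admit all visibly pushdown languages as programs. Decidability, however, does not say which principles prove the valid formulas. As far as we know, the problem of finding a complete finitary calculus has remained open for all these logics. The usual completeness proof for PDL builds a finite model, and here finite models need not exist.

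This paper solves the problem by showing that ordinary fixpoint induction on programs is enough.

The method comes from the completeness proof for game logic with sabotage by Abou El Wafa and Platzer [1]. They compile finite memory into the indices of a simultaneous fixpoint and derive the correctness of their translations *within the calculus*, so that completeness can be imported from another logic. A call stack is not finite memory, but the effect of a terminated call on a given formula is. These effects index a finite family of *summary programs*, and every program of the formula is provably covered by a regular expression over them. A second layer of memory, consisting of functions between proof obligations, shows that a summary program is included in all the programs it is meant to represent. Regular reasoning then yields a structure in which summaries are atomic steps, and this structure unravels into a genuine model.

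There are three contributions. First, the translation into summaries is proved correct from Park induction (Lemmas 5.2 and 5.3). Second, the calculus is proved complete for VPDL (Theorem 6.7). Third, completeness is extended to a logic $\mathrm{VPDL}_\mu$ that also contains the μ-calculus (Theorem 6.8).

**Outline.** Section 2 recalls the regular calculi. Section 3 defines the logics and Section 4 their calculi. Section 5 develops the translation, and Section 6 proves completeness.

**Related Work.** Visibly pushdown languages are due to Alur and Madhusudan [2]. Non-regular PDL is surveyed in [8, Chapter 9], and a more expressive decidable logic is given in [5]. The induction rule goes back to Park [18]. Leivant [16] gives a deductive system for PDL with unrestricted recursion, which cannot be complete. The closest completeness result known to us is the visibly pushdown Kleene algebra of Bolduc and Ktari [4]. It concerns equations between programs rather than formulas with nested modalities. Recursive games appear in [1], where their right-linear fragment is axiomatized. The cyclic calculi for the hybrid and two-way μ-calculi [6, 11] concern logics within monadic second-order logic.

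Several ingredients below have precedents. Summaries come from interprocedural analysis [19] and from the determinization in [2]. The use of composed functions in Lemma 5.2 is in the spirit of completeness proofs for Park induction and left-handed Kleene algebra [7, 15]. The treatment of returns adapts an idea from Walukiewicz's solution of pushdown games [22].

## 2 Preliminaries

**Calls and Returns.** Fix a set $\Sigma$ of atomic programs, partitioned into *calls* $c\in\Sigma_c$, *returns* $r\in\Sigma_r$ and *internal* letters in $\Sigma_i$. A word is *balanced* if its calls and returns are well bracketed, where any return may close any call. A call and a later return are *matched* if the word between them is balanced. In every word the unmatched returns precede the unmatched calls.

**Regular Calculi.** The *PDL calculus* consists of the propositional tautologies, modus ponens, the schemata

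$$\neg\langle\alpha\rangle\bot\qquad \langle\alpha\rangle(\varphi\vee\psi)\leftrightarrow\langle\alpha\rangle\varphi\vee\langle\alpha\rangle\psi\qquad \langle\psi?\rangle\varphi\leftrightarrow\psi\wedge\varphi$$

$$\langle\alpha\cup\beta\rangle\varphi\leftrightarrow\langle\alpha\rangle\varphi\vee\langle\beta\rangle\varphi\qquad\langle\alpha;\beta\rangle\varphi\leftrightarrow\langle\alpha\rangle\langle\beta\rangle\varphi\qquad\langle\alpha^*\rangle\varphi\leftrightarrow\varphi\vee\langle\alpha\rangle\langle\alpha^*\rangle\varphi$$

and the rules

$$\frac{\varphi\to\psi}{\langle\alpha\rangle\varphi\to\langle\alpha\rangle\psi}\qquad\qquad\frac{\varphi\vee\langle\alpha\rangle\psi\to\psi}{\langle\alpha^*\rangle\varphi\to\psi}.$$

*Kozen's calculus* extends basic multimodal logic by

$$\varphi[\mu p.\varphi/p]\to\mu p.\varphi\qquad\qquad\frac{\varphi[\psi/p]\to\psi}{\mu p.\varphi\to\psi}.$$

In the μ-calculus, modalities with regular expressions are the usual abbreviations. For example, $\langle E^*\rangle\varphi$ is $\mu p.(\varphi\vee\langle E\rangle p)$.

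**Proposition 2.1 (Kozen, Parikh [14]).** *The PDL calculus proves every valid PDL formula.*

**Proposition 2.2 (Walukiewicz [21], see also [20]).** *Kozen's calculus proves every valid formula of the multimodal μ-calculus.*

## 3 Dynamic Logics with Calls and Returns

### 3.1 Visibly Pushdown Dynamic Logic

The *balanced programs* $v$, *programs* $\alpha$ and *formulas* $\varphi$ of VPDL are

$$\begin{aligned}
v&::= a\mid\varphi?\mid X\mid v;v\mid v\cup v\mid v^*\mid (c;v;r)\mid \mathsf{rec}\,X.v &&(a\in\Sigma_i)\\
\alpha&::= v\mid c\mid r\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^* &&(v\text{ closed})\\
\varphi&::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle\alpha\rangle\varphi
\end{aligned}$$

A composition $c;v;r$ formed by the seventh clause is a *block* with *body* $v$. Recursion must be *guarded*: in $\mathsf{rec}\,X.v$, every free occurrence of $X$ in $v$ lies inside a block of $v$. A program is *return-free* if it is built without the clause $r$, so that its returns occur only in blocks. Every program comes with a fixed parse, and expressions are identified up to renaming of bound variables.

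Programs denote relations in a Kripke structure as usual, and $\mathsf{rec}$ denotes the least fixpoint. Equivalently, $\alpha$ defines a context-free language $L(\alpha)$ of letters and tests, and denotes the union of the relations of its words.

VPDL covers the recursive PDL of [17]. Indeed, count tests as internal letters. The balanced words leading from one state of a visibly pushdown automaton to another satisfy a guarded system of equations, which Lemma 4.3 solves. The language of the automaton is a regular expression in these solutions and the unmatched letters.

**Example: An Infinite Comb.** Let $D=\mathsf{rec}\,X.(\top?\cup c;X;r)$, which is the program $\{c^nr^n:n\ge0\}$. Following [8, Chapter 9], consider

$$[c^*](\langle c\rangle\top\wedge\langle r^*\rangle p)\wedge[c;c^*;D]\neg p.$$

After $n$ calls, $p$ must be reachable by returns, but not by fewer than $n$ of them. The formula holds on an infinite $c$-path whose $n$-th state carries an $r$-path of length $n$, with $p$ true only at the ends of these paths. It has no finite model, so it is not expressible in the μ-calculus.

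### 3.2 Adding Fixpoint Formulas

The logic $\mathrm{VPDL}_\mu$ also has formulas $\mu p.\varphi$ with their usual meaning. Every free occurrence of $p$ in $\varphi$ must be positive, outside all tests, and in the scope of return-free modalities only.

This logic contains VPDL and the whole μ-calculus over $\Sigma_i\cup\Sigma_c$. It also expresses infinite repetition $\nu p.\langle\alpha\rangle p$ of a return-free program, such as a descent through calls that never return.

## 4 Axiomatization

### 4.1 The Proof Calculi

The calculus for VPDL consists of the PDL calculus, instantiated with VPDL formulas and programs, and

$$(\mathsf{rec})\quad\langle v[\mathsf{rec}\,X.v/X]\rangle\varphi\to\langle\mathsf{rec}\,X.v\rangle\varphi\qquad\qquad(\mathsf{ind})\quad\frac{\langle v[w/X]\rangle p\to\langle w\rangle p}{\langle\mathsf{rec}\,X.v\rangle\varphi\to\langle w\rangle\varphi}$$

Here $\mathsf{rec}\,X.v$ and $w$ are closed balanced programs in which $p$ does not occur. The calculus for $\mathrm{VPDL}_\mu$ has the same schemata over the larger language, together with Kozen's axiom and rule.

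Until Theorem 6.7, $\vdash$ denotes provability in either calculus. Write $\theta\vdash\chi$ for $\vdash\theta\to\chi$. Write $\alpha\preceq\beta$ if $\langle\alpha\rangle\varphi\vdash\langle\beta\rangle\varphi$ for every $\varphi$, and $\alpha\equiv\beta$ if this holds in both directions.

**Theorem 4.1 (Soundness).** *Every provable formula is valid.*

*Proof.* Only (ind) needs comment. Since $p$ is fresh, validity of the premise means that in every structure the relation of $v[w/X]$ is included in that of $w$. So the relation of $w$ is a prefixpoint and contains the least one. ∎

**Example: One Bit of Memory.** Let $D_2=\mathsf{rec}\,X.(\top?\cup c;(c;X;r);r)$ and $w=D_2\cup c;D_2;r$. Axiom (rec) gives $\top?\cup c;w;r\preceq w$, so (ind) gives $D\preceq w$. The invariant $w$ records the parity of the recursion depth.

### 4.2 Derived Principles

In the next lemma, regular expressions and automata are over a finite alphabet of *steps*, each of which stands for a program.

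**Lemma 4.2 (Regular Reasoning).**

1. *If an inclusion between regular expressions with tests is valid when the steps are read as atomic programs, then it holds for $\preceq$.*
2. *Let $\alpha_q$ be a regular expression for the language of state $q$ of a finite automaton. Suppose that $\top?\preceq\gamma_q$ for final $q$, and $e;\gamma_{q'}\preceq\gamma_q$ for every transition $q\xrightarrow{e}q'$. Then $\alpha_q\preceq\gamma_q$ for all $q$.*
3. *Let $\Theta$ be a finite set of pairwise inconsistent formulas with $\vdash\bigvee\Theta$, and let $\theta,\theta'\in\Theta$. If $\theta\wedge\langle E\rangle\theta'$ is consistent, there are a word $e_1\cdots e_n$ of $E$ and $\theta=\theta_0,\dots,\theta_n=\theta'$ in $\Theta$ such that every $\theta_{i-1}\wedge\langle e_i\rangle\theta_i$ is consistent.*

*Proof.* By Proposition 2.1, all substitution instances of PDL validities are provable. This gives (1). Provable global assumptions may be used as well, by prefixing them with $[U^*]$, where $U$ is the union of the steps.

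For (2), read the formulas $\langle\gamma_q\rangle\varphi$ as propositional letters and take the hypotheses as global assumptions.

For (3), read the members of $\Theta$ as letters. Assume globally that exactly one of them holds, and that $\theta_1\to[e]\neg\theta_2$ whenever $\theta_1\wedge\langle e\rangle\theta_2$ is inconsistent. If the required sequence does not exist, these assumptions entail $\theta\to[E]\neg\theta'$. ∎

A finite system $X_i=G_i$ of balanced programs is *guarded* if all occurrences of the unknowns lie inside blocks. A *prefixpoint* is a family of closed balanced programs $w_i$ with $G_i[\vec w]\preceq w_i$ for all $i$.

**Lemma 4.3 (Bekić).** *Substitution of closed balanced programs is monotone for $\preceq$, and $\mathsf{rec}\,X.v\equiv v[\mathsf{rec}\,X.v/X]$. Every guarded system has a least solution: closed balanced programs $\pi_i\equiv G_i[\vec\pi]$ that lie below every prefixpoint.*

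*Proof.* Monotonicity is an induction on programs, using (rec) and (ind) at binders. It makes the unfolding of $\mathsf{rec}\,X.v$ a prefixpoint of $v$, which gives the converse of (rec).

For systems, use the usual elimination [3, Lemma 1.4.2]. Substitute $\mathsf{rec}\,X_n.G_n$ for $X_n$ in the other equations. This gives a smaller guarded system, whose solutions extend to solutions of the original one. If $\vec w$ is a prefixpoint, (ind) gives $\mathsf{rec}\,X_n.G_n[w_1,\dots,w_{n-1}]\preceq w_n$. So $w_1,\dots,w_{n-1}$ is a prefixpoint of the smaller system, and induction on $n$ applies. ∎

## 5 Summaries as Memory

From now on fix a formula $\varphi_0$ in which no variable is bound twice or is both free and bound. Restrict $\Sigma$ to the letters of $\varphi_0$.

### 5.1 Profiles

For a subprogram $v$ of $\varphi_0$, its *closure* $\bar v$ replaces each free variable $X$ by the closure of the subprogram $B_X$ that binds it. Let $\mathcal W$ be the set of closures of bodies of blocks in $\varphi_0$. Let $\mathcal P$ consist of $\mathcal W$ and the programs of all modalities in $\varphi_0$, including those inside tests.

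The *surface* $\lfloor\alpha\rfloor$ of a program is obtained by unfolding every $\mathsf{rec}$ that is outside all blocks and tests. This terminates by guardedness. The result is a regular expression over letters, tests and blocks, and $\lfloor\alpha\rfloor\equiv\alpha$. If $\alpha$ is the closure of a subprogram of $\varphi_0$, these blocks have their bodies in $\mathcal W$.

For each $\alpha\in\mathcal P$ choose a finite automaton for $\lfloor\alpha\rfloor$, with initial state $q_\alpha$, all of whose transitions are labelled by steps occurring in $\lfloor\alpha\rfloor$. Let $Q$ be the disjoint union of their state sets. Let $\alpha_q$ be a regular expression for the language of $q$, so that $\alpha_{q_\alpha}\equiv\alpha$.

An *atom* $A$ is a set of formulas tested in $\varphi_0$. As a program, it tests that exactly these tested formulas hold. A *trace* is a sequence $u=A_0a_1A_1\cdots a_nA_n$ with $a_i\in\Sigma$. A *run* reads a trace from left to right:

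- A transition labelled $\psi?$ stays at the current atom, which must contain $\psi$.
- A transition labelled by a letter consumes that letter.
- A transition labelled $c;w;r$ consumes a factor $c\,u'\,r$, where $u'$ has a run from $q_w$ to a final state.

In the last case $u'$ is balanced, by induction on its length. The *profile* $[u]\subseteq Q\times Q$ is the set of pairs connected by a run on $u$. A relation $\tau\subseteq Q\times Q$ *accepts from* $q$ if it relates $q$ to a final state, and $u$ is *accepted from* $q$ if $[u]$ accepts from $q$. Put

$$W_\tau=\{w\in\mathcal W:\tau\text{ accepts from }q_w\}.$$

A *summary letter* is a triple $j=(c,\tau,r)$ with $\tau\subseteq Q\times Q$. Let $J$ be the finite set of summary letters. For a letter or block $e$, let $h(e)$ be its transition relation. Let $h(A)$ be the reflexive transitive closure of the transitions labelled by tests in $A$. With juxtaposition for relational composition, put

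$$h(c,\tau,r)=h(c)\,\tau\,h(r)\ \cup\bigcup_{w\in W_\tau}h(c;w;r).$$

Extend $h$ multiplicatively to words.

A *summary word* is a sequence $A_0x_1A_1\cdots x_nA_n$ with $x_i\in\Sigma\cup J$. It is *flat* if no $x_i$ is a call or a return, and *reduced* if no call precedes a return. The *contraction* of a trace replaces each outermost matched factor $c\,u'\,r$ by $(c,[u'],r)$. It is reduced, and it is flat if the trace is balanced.

**Lemma 5.1 (Profiles).**

1. *Let $\alpha\in\mathcal P$, and label the states of a Kripke structure by atoms that are correct about the tests in $\alpha$. Then $\alpha$ relates $s$ to $s'$ iff the trace of some path from $s$ to $s'$ is accepted from $q_\alpha$.*
2. *If $y$ is the contraction of $u$, then $h(y)=[u]$.*

*Proof.* (1) The language $L(\alpha)$ arises from $\lfloor\alpha\rfloor$ by substituting $c\,L(w)\,r$ for each block $c;w;r$. Argue by induction on the length of the path, for all $\alpha$ simultaneously.

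(2) A block transition consumes a matched factor, and matched factors are nested or disjoint. So a run crosses an outermost matched factor $c\,u'\,r$ either by one block transition, or by reading $c$, running on $u'$ and reading $r$. These are the two parts of $h(c,[u'],r)$. ∎

### 5.2 Summary Programs

Regular languages are identified with regular expressions for them, which is harmless by Lemma 4.2(1). Define:

- $E_\tau$ is the set of flat words $y$ with $h(y)=\tau$.
- $R_q$ is the set of reduced words $y$ such that $h(y)$ accepts from $q$.
- $N_q$ is the set of words of $R_q$ in which no $x_i$ is a return.

All three are regular. The *summary programs* $\pi_\tau$ are the least solution of the guarded system

$$X_\tau=E_\tau[(c,\sigma,r)\mapsto c;X_\sigma;r]\qquad(\tau\subseteq Q\times Q).\tag{1}$$

For $j=(c,\sigma,r)$ put $\hat\jmath=c;\pi_\sigma;r$. Let $\hat E$ be $E$ with every $j$ replaced by $\hat\jmath$. Thus $\pi_\tau\equiv\hat E_\tau$.

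### 5.3 Provable Correctness

The program $\pi_\tau$ should lie below every member of $W_\tau$. The natural invariant for (1) would be their intersection, which is not an operation of the language. Memory takes its place.

**Lemma 5.2 (Memory).** *If $w\in W_\tau$, then $\pi_\tau\preceq w$.*

*Proof.* An *annotation* of a word of $E_\tau$ attaches a function $g:W_\tau\to W_\sigma$ to each occurrence of a summary letter $(c,\sigma,r)$. For $w\in W_\tau$, its *$w$-instance* replaces each annotated letter $(c,\sigma,r,g)$ by the block $c;g(w);r$. Let $E_\tau^+$ be the set of annotations such that, for every $w\in W_\tau$, the $h$-value of the $w$-instance accepts from $q_w$. This set is regular, and Lemma 4.2(1) gives

$$E^+_\tau[(c,\sigma,r,g)\mapsto c;g(w);r]\preceq w\qquad(w\in W_\tau).\tag{2}$$

Every word $y$ of $E_\tau$ has an annotation in $E^+_\tau$. To see this, choose for each $w\in W_\tau$ a sequence of states witnessing that $h(y)$ accepts from $q_w$. The automaton of $w$ has no transitions labelled by calls. So the sequence crosses each occurrence of $(c,\sigma,r)$ by a transition $c;w';r$ with $w'\in W_\sigma$. Put $g(w)=w'$ at that occurrence.

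For each $S\subseteq\mathcal W$, consider the guarded system with one unknown for each $\tau$ and each function $f:S\to W_\tau$:

$$Z_{\tau,f}=E^+_\tau[(c,\sigma,r,g)\mapsto c;Z_{\sigma,g\circ f};r].$$

The index $f$ remembers what each obligation in $S$ has become at the current depth of recursion. Let $\zeta_{\tau,f}$ be the least solution. It has two properties.

(a) For $w\in S$, the family $(\tau,f)\mapsto f(w)$ is a prefixpoint by (2). Hence $\zeta_{\tau,f}\preceq f(w)$.

(b) For $k:S'\to S$, the family $(\tau,f)\mapsto\zeta_{\tau,f\circ k}$ solves the system for $S$, because composition is associative. Hence $\zeta_{\tau,f}\preceq\zeta_{\tau,f\circ k}$.

Write $\zeta_\tau$ for $\zeta_{\tau,\mathrm{id}}$, where $\mathrm{id}$ is the identity of $W_\tau$. By (b), $\zeta_\sigma\preceq\zeta_{\sigma,g}$ for every $g:W_\tau\to W_\sigma$. Since every word of $E_\tau$ has an annotation in $E_\tau^+$,

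$$\begin{aligned}E_\tau[(c,\sigma,r)\mapsto c;\zeta_\sigma;r]&\preceq E^+_\tau[(c,\sigma,r,g)\mapsto c;\zeta_\sigma;r]\\&\preceq E^+_\tau[(c,\sigma,r,g)\mapsto c;\zeta_{\sigma,g};r]\equiv\zeta_\tau.\end{aligned}$$

So the $\zeta_\tau$ form a prefixpoint of (1), and $\pi_\tau\preceq\zeta_\tau\preceq w$ by (a). ∎

**Lemma 5.3 (Provable Correctness).**

1. *For every $q\in Q$, $\alpha_q\preceq\hat R_q$.*
2. *If $\alpha\in\mathcal P$ is return-free, then $R_{q_\alpha}=N_{q_\alpha}$ and $\alpha\equiv\hat N_{q_\alpha}$.*

*Proof.* (1) For $w\in\mathcal W$ put $\Pi_w=\bigcup\{\pi_\tau:w\in W_\tau\}$. Let $\gamma^\circ$ be the surface of $\gamma$ with each block $c;w;r$ replaced by $c;\Pi_w;r$.

*Step 1: $\alpha_q^\circ\preceq\hat R_q$.* Apply Lemma 4.2(2). If $q$ is final, $R_q$ contains every atom, so $\top?\preceq\hat R_q$. For a transition $q\xrightarrow{e}q'$, the inclusion $e^\circ;\hat R_{q'}\preceq\hat R_q$ follows by Lemma 4.2(1) from the cases below. Let $y\in R_{q'}$ and let $A$ be any atom.

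- If $e=\psi?$, then either the first atom of $y$ contains $\psi$ and $y\in R_q$, or that atom contradicts $\psi$.
- If $e$ is an internal letter or a return, then $Aey\in R_q$.
- If $e=c;w;r$, then $e^\circ$ is equivalent to the union of the $\hat\jmath$ with $j=(c,\tau,r)$ and $w\in W_\tau$. For each of them $Ajy\in R_q$.
- If $e$ is a call $c$ and $y\in N_{q'}$, then $Acy\in R_q$. The remaining words of $R_{q'}$ form the finite union of the languages $E_\sigma\,r\,K_{\sigma,r}$. Here $K_{\sigma,r}$ is the regular set of reduced words $z$ such that $\sigma\,h(r)\,h(z)$ accepts from $q'$. For $j=(c,\sigma,r)$ we have $c;\hat E_\sigma;r\equiv\hat\jmath$. Moreover $AjK_{\sigma,r}\subseteq R_q$, because $h(j)\supseteq h(c)\,\sigma\,h(r)$.

For $w\in\mathcal W$, all words of $R_{q_w}$ are flat, so $\hat R_{q_w}\equiv\Pi_w$. Hence Step 1 gives $w^\circ\preceq\Pi_w$.

*Step 2: $w\preceq\Pi_w$ for $w\in\mathcal W$.* For a balanced subprogram $v$ of $\varphi_0$, let $\tilde v$ replace each free variable $X$ by $(\bar B_X)^\circ$. We show $\tilde v\preceq\bar v^\circ$ by induction on $v$. Variables, letters, tests and regular operations are immediate. For a block $v=c;v_1;r$,

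$$\tilde v\preceq c;\bar v_1^\circ;r\preceq c;\Pi_{\bar v_1};r=\bar v^\circ.$$

For $v=\mathsf{rec}\,X.v_1$, substituting $\bar v^\circ$ for $X$ in the body of $\tilde v$ gives $\tilde v_1$. Since $\bar v_1$ is the unfolding of $\bar v$, the induction hypothesis says $\tilde v_1\preceq\bar v_1^\circ=\bar v^\circ$. Rule (ind) gives $\tilde v\preceq\bar v^\circ$.

Going through the binders from the outside in, monotonicity now yields $\bar B_X\preceq\tilde B_X\preceq(\bar B_X)^\circ$. Hence $\bar v\preceq\tilde v\preceq\bar v^\circ$ for all $v$. In particular $w\preceq w^\circ\preceq\Pi_w$.

Together the two steps give $\alpha_q\preceq\alpha_q^\circ\preceq\hat R_q$.

(2) The automaton of $\alpha$ has no transitions labelled by returns. So $R_{q_\alpha}=N_{q_\alpha}$, and an accepting sequence of states crosses each summary letter $j=(c,\tau,r)$ by a block $c;w;r$ with $w\in W_\tau$. Annotate each word of $N_{q_\alpha}$ with these blocks in all possible ways, which gives a regular language. By Lemma 5.2, $\hat\jmath$ lies below its annotation. Replacing the summary letters by their annotations gives a program below $\alpha$, by Lemma 4.2(1). Thus $\hat N_{q_\alpha}\preceq\alpha$, and the converse is part (1). ∎

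## 6 Completeness

### 6.1 Skeletons

Let $\Phi_0$ be the set of subformulas of $\varphi_0$, including those inside tests. In the case of $\mathrm{VPDL}_\mu$, omit those with a free occurrence of a letter that is bound further out. Put

$$\Phi_1=\Phi_0\cup\{\langle\alpha_q\rangle\psi:q\in Q,\ \psi\in\Phi_0\}.$$

A *colour* $t$ is a consistent conjunction that contains each member of $\Phi_1$ or its negation. Let $\Phi_2$ extend $\Phi_1$ by the finitely many formulas

$$\langle r\rangle t,\qquad\langle\hat E_\tau\rangle\langle r\rangle t,\qquad\langle\hat\jmath\rangle t,\qquad\langle\hat N_q\rangle\psi\quad(\psi\in\Phi_0).$$

A *type* $\theta$ is a consistent conjunction that contains each member of $\Phi_2$ or its negation. A type determines a colour, and a colour determines an atom. If $\chi\in\Phi_2$ and $\theta\wedge\chi$ is consistent, then $\theta\vdash\chi$. Lemma 4.2(3) applies to the set of types.

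Let $\Lambda=\Sigma_i\cup\Sigma_c\cup J$. Consider a Kripke structure $M$ over $\Lambda$ in which each state $m$ carries a type $\theta_m$, with colour $t_m$. Add a *return edge* $m\xrightarrow{r}n$ whenever $\theta_m\vdash\langle r\rangle t_n$.

The *word* of a path lists the atoms of its states and the labels of its edges. If the path has no summary edges, its word is a trace, and the terminology for traces is applied to the path. Such a path is *admissible* if, for every matched factor $m\,c\,u\,r\,n$, there is an edge from $m$ to $n$ labelled $(c,[u],r)$. Factors of admissible paths are admissible.

**Definition 6.1.** $M$ is a *skeleton* if it satisfies the following conditions.

- **(S1)** Every type occurs. For each edge $m\xrightarrow{x}n$ with $x\in\Lambda$, the formula $\theta_m\wedge\langle\hat x\rangle\theta_n$ is consistent.
- **(S2)** If $\theta_m\vdash\langle\hat\jmath\rangle t$, then $m$ has a $j$-successor of colour $t$. If $\theta_m\vdash\langle\hat E\rangle\chi$, where this formula is $\langle\hat E_\tau\rangle\langle r\rangle t$ or $\langle\hat N_q\rangle\psi$, then some path with word in $E$ leads from $m$ to a state $n$ with $\theta_n\vdash\chi$.
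- **(S3)** Every edge from $m$ to $n$ labelled $(c,\tau,r)$ is *spanned*: there is an admissible path $m\,c\,u\,r\,n$ with $u$ balanced and $[u]=\tau$.

An admissible path contracts to a path of $M$ with a reduced word. Conversely, in a skeleton every path with a reduced word $y$ *expands* by (S3) to an admissible path with the same endpoints. No further pairs become matched, because $y$ is reduced. The expansion has profile $h(y)$ by Lemma 5.1(2).

### 6.2 Unravelling a Skeleton

Fix a skeleton $M$. In the following lemmas $\psi\in\Phi_0$.

**Lemma 6.2 (Box).** *If an admissible path from $m$ to $n$ is accepted from $q$ and $\theta_n\vdash\psi$, then $t_m\vdash\langle\alpha_q\rangle\psi$.*

*Proof.* Suppose a transition $q_1\xrightarrow{e}q_2$ of the accepting run moves from state $n_1$ of the path to state $n_2$. Then $\theta_{n_1}\wedge\langle e\rangle t_{n_2}$ is consistent. For tests and returns this holds by definition, and for other letters by (S1). For blocks it follows from admissibility, (S1) and Lemma 5.2.

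Since $e;\alpha_{q_2}\preceq\alpha_{q_1}$, it follows that $t_{n_2}\vdash\langle\alpha_{q_2}\rangle\psi$ implies $t_{n_1}\vdash\langle\alpha_{q_1}\rangle\psi$. At the final state $q'$ of the run, $\psi\vdash\langle\alpha_{q'}\rangle\psi$. Now go backwards along the run. ∎

A return edge constrains only the colour of its target. This leaves room to let the caller choose the target.

**Lemma 6.3 (Return).** *Let $H$ be an admissible path ending in $m$, and let $\theta_m\vdash\langle r\rangle t$. Then $H\,r\,m'$ is an admissible path for some $m'$ of colour $t$.*

*Proof.* If $H$ has no unmatched call, any state of colour $t$ will do, and one exists by (S1).

Otherwise let $n\xrightarrow{c}n_0$ be the last unmatched call. The rest of $H$ is balanced and contracts to a path $n_0x_1n_1\cdots x_kn_k$ with a flat word and $n_k=m$. Let $\tau_i$ be the $h$-value of the word of its suffix from $n_i$. We claim that

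$$\theta_{n_i}\vdash\langle\hat E_{\tau_i}\rangle\langle r\rangle t\qquad(0\le i\le k).$$

For $i=k$ this holds because the atom of $m$ is a word of $E_{\tau_k}$. Suppose it holds for some $i>0$, and let $A$ be the atom of $n_{i-1}$. Then $Ax_iE_{\tau_i}\subseteq E_{\tau_{i-1}}$. By (S1), $\theta_{n_{i-1}}$ is therefore consistent with $\langle\hat E_{\tau_{i-1}}\rangle\langle r\rangle t$, and so implies it.

Put $j=(c,\tau_0,r)$. By the claim for $i=0$ and (S1), $\theta_n\wedge\langle\hat\jmath\rangle t$ is consistent. So (S2) gives a $j$-successor $m'$ of $n$ with colour $t$. There is a return edge $m\xrightarrow{r}m'$, and the only new matched factor of $H\,r\,m'$ has the required summary edge. ∎

**Lemma 6.4 (Diamond).** *Let $H$ be an admissible path ending in $m$, and let $t_m\vdash\langle\alpha_q\rangle\psi$. Then $H$ has an admissible extension by a path that is accepted from $q$ and ends in a state $n$ with $\theta_n\vdash\psi$.*

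*Proof.* First disregard $H$. The language $R_q$ is the union of the languages

$$E_{\tau_1}r_1\cdots E_{\tau_k}r_k\,N_{q'}\qquad\text{with }k\ge0\text{ and }(q,q')\in\tau_1h(r_1)\cdots\tau_kh(r_k).$$

So $\hat R_q$ is equivalent to a regular expression over the steps $\hat E_\tau;r$ and $\hat N_{q'}$. By Lemma 5.3(1), $\theta_m\wedge\langle\hat R_q\rangle\psi$ is consistent. Lemma 4.2(3) gives one of the displayed sequences, and types $\theta_m=\theta^0,\dots,\theta^k$ with colours $t^0,\dots,t^k$, such that

$$\theta^{i-1}\vdash\langle\hat E_{\tau_i}\rangle\langle r_i\rangle t^i\quad(1\le i\le k),\qquad\theta^k\vdash\langle\hat N_{q'}\rangle\psi.$$

By (S2), every state of type $\theta^{i-1}$ has a path with word in $E_{\tau_i}$ to a state whose type implies $\langle r_i\rangle t^i$. From there a return edge leads to a state of type $\theta^i$, which exists by (S1). A last use of (S2) gives a path with word in $N_{q'}$. Concatenating and expanding gives an admissible path $u$ from $m$ that is accepted from $q$ and ends in a state whose type implies $\psi$.

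Now argue by induction on the number of unmatched calls of $H$. If $H$ has no unmatched call, or $u$ has no unmatched return, then $H$ followed by $u$ is admissible.

Otherwise write $u=u_1\,r\,u_2$ at its first unmatched return, so that $u_1$ is balanced. The accepting run reads this $r$ by a letter transition and arrives in some state $q''$. Let $t$ be the first colour of $u_2$. By Lemma 6.2, $t\vdash\langle\alpha_{q''}\rangle\psi$.

The path $H$ followed by $u_1$ is admissible, and its last type implies $\langle r\rangle t$. Lemma 6.3 extends it by $r$ to a state of colour $t$. The result has one unmatched call fewer than $H$, so the induction hypothesis applies to it and $q''$. Composing the runs proves the lemma. ∎

The *unravelling* of $M$ is the Kripke structure over $\Sigma$ whose states are the admissible paths. Its $a$-edges are the extensions by one $a$-step. Write $\theta_H$ for the last type of $H$, and let $p$ hold at $H$ iff $\theta_H\vdash p$. Call $\psi\in\Phi_0$ *faithful* if, for all $H$, it holds at $H$ iff $\theta_H\vdash\psi$.

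**Lemma 6.5 (Truth).** *Let $\chi\in\Phi_0$ not be of the form $\mu p.\psi$. If its proper subformulas in $\Phi_0$, including its tests, are faithful, then so is $\chi$.*

*Proof.* Letters and Boolean connectives are immediate. Let $\chi=\langle\alpha\rangle\psi$. By Lemma 5.1(1), $\chi$ holds at $H$ iff $H$ has an admissible extension by a path that is accepted from $q_\alpha$ and whose last type implies $\psi$. By Lemmas 6.2 and 6.4, this is equivalent to $\theta_H\vdash\langle\alpha_{q_\alpha}\rangle\psi$, and hence to $\theta_H\vdash\chi$. ∎

### 6.3 Completeness of VPDL

It remains to construct skeletons. The difficult condition is (S3), which says that recursion terminates. It comes from one more application of Park induction.

Given formulas $\eta_{j,t}$ for all summary letters $j$ and colours $t$, put

$$E^\eta_\tau=E_\tau\Big[j\mapsto\bigcup_t\eta_{j,t}?;\hat\jmath;t?\Big].$$

**Lemma 6.6 (Termination).** *Suppose that $\langle c;E^\eta_\tau;r\rangle t\vdash\eta_{j,t}$ for all $j=(c,\tau,r)$ and $t$. Then $\langle\hat\jmath\rangle t\vdash\eta_{j,t}$ for all $j$ and $t$.*

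*Proof.* Let $j=(c,\tau,r)$. Dropping tests shows $E^\eta_\tau\preceq\pi_\tau$. Splitting by the final colour, for every $\varphi$,

$$\langle c;E^\eta_\tau;r\rangle\varphi\ \vdash\ \bigvee_t\langle c;E^\eta_\tau;r\rangle(t\wedge\varphi)\ \vdash\ \bigvee_t\big(\eta_{j,t}\wedge\langle\hat\jmath\rangle(t\wedge\varphi)\big).$$

Thus $c;E^\eta_\tau;r\preceq\bigcup_t\eta_{j,t}?;\hat\jmath;t?$. So the closed balanced programs $E^\eta_\tau$ form a prefixpoint of (1). Hence $\pi_\tau\preceq E^\eta_\tau$, and the hypothesis gives the claim. ∎

Let $M$ be a structure as in Section 6.1 and let $j=(c,\tau,r)$. Call $(m,j,t)$ *good* if a balanced admissible path of profile $\tau$ leads from a $c$-successor of $m$ to a state whose type implies $\langle r\rangle t$. An edge $m\xrightarrow{j}n$ is spanned iff $(m,j,t_n)$ is good. Expanding spanned edges gives the following closure property.

**(G)** Suppose a path with word in $E_\tau$ leads from a $c$-successor of $m$ to a state whose type implies $\langle r\rangle t$. If $(n,j',t_{n'})$ is good for each summary edge $n\xrightarrow{j'}n'$ on this path, then $(m,(c,\tau,r),t)$ is good.

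**Theorem 6.7 (VPDL Completeness).** *A VPDL formula is valid iff it is provable in the VPDL calculus.*

*Proof.* By Theorem 4.1 it suffices to satisfy a consistent formula $\varphi_0$. Let $M$ have the types as states. For $x\in\Lambda$, put an edge $\theta\xrightarrow{x}\theta'$ iff $\theta\wedge\langle\hat x\rangle\theta'$ is consistent. Then (S1) holds by definition and (S2) by Lemma 4.2(3).

For (S3), let $\eta_{j,t}$ be the disjunction of the types $\theta$ for which $(\theta,j,t)$ is good. Let $j=(c,\tau,r)$, and suppose that $\theta\wedge\langle c;E^\eta_\tau\rangle\langle r\rangle t$ is consistent. Apply Lemma 4.2(3), treating each program $\eta_{j',t'}?;\hat\jmath';t'?$ as one step. This gives a path as in (G), so $(\theta,j,t)$ is good. Hence the hypothesis of Lemma 6.6 holds.

Now take an edge $\theta\xrightarrow{j}\theta'$, and let $t$ be the colour of $\theta'$. Then $\theta\wedge\langle\hat\jmath\rangle t$ is consistent, and by Lemma 6.6 so is $\theta\wedge\eta_{j,t}$. Thus $(\theta,j,t)$ is good and the edge is spanned.

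So $M$ is a skeleton. By Lemma 6.5 and induction, $\varphi_0$ is faithful. Some type implies $\varphi_0$, so $\varphi_0$ holds at a state of the unravelling. ∎

In particular, the calculus proves all validities of the logic of Koren and Pnueli. The proofs stay within VPDL, but may use recursive programs that do not occur in their conclusions.

### 6.4 Completeness with Fixpoint Formulas

The graph of all types need not evaluate fixpoint formulas correctly. A suitable skeleton is imported from the μ-calculus instead.

**Theorem 6.8 ($\mathrm{VPDL}_\mu$ Completeness).** *A $\mathrm{VPDL}_\mu$ formula is valid iff it is provable in the $\mathrm{VPDL}_\mu$ calculus.*

*Proof.* Let $\varphi_0$ be consistent. Consider the μ-calculus over $\Lambda$ with a fresh propositional letter $P_\xi$ for each $\xi\in\Phi_2$. Atoms, colours and types are written in it using these letters.

*Translating back.* Let $\flat$ replace each $P_\xi$ by $\xi$ and each modality $j$ by $\hat\jmath$, avoiding capture. All the resulting new modalities are return-free, so $\flat$ maps proofs in Kozen's calculus to $\mathrm{VPDL}_\mu$ proofs. For return-free $\alpha$, the formulas $\langle\alpha^*\rangle\varphi$ and $\mu p.(\varphi\vee\langle\alpha\rangle p)$ obey the same unfolding and induction principles. So $\flat$ commutes with regular modalities up to provable equivalence.

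*Translating fixpoints.* For a fixpoint formula $\chi\in\Phi_0$, define $\chi^\sharp$ as follows. Replace each maximal proper subformula $\xi\in\Phi_0$ outside programs by $P_\xi$. Each remaining modality $\langle\alpha\rangle$ has a letter in its scope that is bound further out, so $\alpha$ is return-free. Replace it by $\langle N_{q_\alpha}\rangle$. By Lemma 5.3(2) and replacement of provable equivalents,

$$\vdash\chi\leftrightarrow(\chi^\sharp)^\flat.\tag{3}$$

*Expressing termination.* Let the μ-calculus formulas $\varepsilon_{j,t}$ define the least solution of the positive system

$$Y_{j,t}=\langle c\rangle\Big\langle E_\tau\Big[j'\mapsto\bigcup_{t'}Y_{j',t'}?;j';t'?\Big]\Big\rangle P_{\langle r\rangle t}\qquad(j=(c,\tau,r)).\tag{4}$$

By Proposition 2.2 they provably solve (4). So the formulas $\eta_{j,t}=\varepsilon_{j,t}^\flat$ satisfy the hypothesis of Lemma 6.6, and

$$\vdash(\langle j\rangle t\to\varepsilon_{j,t})^\flat.\tag{5}$$

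*The skeleton.* Let $\Gamma$ be the conjunction of the following finitely many formulas:

- the disjunction of all types;
- $\theta\to[x]\neg\theta'$, for $x\in\Lambda$ such that $\theta\wedge\langle\hat x\rangle\theta'$ is inconsistent;
- $P_{\langle\hat\jmath\rangle t}\to\langle j\rangle t$, $\ P_{\langle\hat E_\tau\rangle\langle r\rangle t}\to\langle E_\tau\rangle P_{\langle r\rangle t}$ and $P_{\langle\hat N_q\rangle\psi}\to\langle N_q\rangle P_\psi$;
- $\langle j\rangle t\to\varepsilon_{j,t}$;
- $P_\chi\leftrightarrow\chi^\sharp$, for fixpoint formulas $\chi\in\Phi_0$.

By the definitions, (3) and (5), $\Gamma^\flat$ is provable. Hence so is $([\Lambda^*]\Gamma)^\flat$.

For every type $\theta$, the formula $\theta\wedge[\Lambda^*]\Gamma$ is satisfiable. Otherwise Proposition 2.2 would prove its negation, and applying $\flat$ would give $\vdash\neg\theta$. Choose a pointed model for each type, restrict it to the reachable states, and let $M$ be the disjoint union. Then $\Gamma$ holds throughout $M$.

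The first two items of $\Gamma$ assign a type to each state and give (S1). The third gives (S2). By (G), the sets $\{m:(m,j,t)\text{ is good}\}$ form a prefixpoint of (4) in $M$. They therefore contain the sets defined by the $\varepsilon_{j,t}$, and the fourth item gives (S3). So $M$ is a skeleton.

*Truth.* We show by induction that every $\chi\in\Phi_0$ is faithful in the unravelling of $M$. By Lemma 6.5, only fixpoint formulas $\chi$ remain. Let $\ell$ map an admissible path to its last state. Let $\alpha$ be a program replaced in forming $\chi^\sharp$. Its tests are faithful by the induction hypothesis, so Lemma 5.1(1) applies.

If $\alpha$ leads from $H$ to $H'$, the added path is accepted from $q_\alpha$. It contracts to a path from $\ell(H)$ to $\ell(H')$ with word in $R_{q_\alpha}=N_{q_\alpha}$. Conversely, a path from $\ell(H)$ with word in $N_{q_\alpha}$ expands to an admissible path that is accepted from $q_\alpha$ and has no unmatched return. Appending it to $H$ gives an $\alpha$-successor of $H$ with the required last state.

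Thus $\ell$ is a bounded morphism from the relations $\alpha$ of the unravelling to the relations $N_{q_\alpha}$ of $M$. By the induction hypothesis, it also matches each replaced subformula $\xi$ with $P_\xi$. Fixpoint formulas are invariant under bounded morphisms, so $\chi$ holds at $H$ iff $\chi^\sharp$ holds at $\ell(H)$. By the last item of $\Gamma$, this is equivalent to $\theta_H\vdash\chi$.

Hence $\varphi_0$ is faithful, and therefore satisfiable. ∎

## 7 Conclusion

When calls and returns are visible, unfolding and Park induction account for all valid reasoning about recursion in propositional dynamic logic. The same holds in the presence of fixpoint formulas whose variables do not cross unmatched returns. Although models may need an unbounded stack, the invariants needed in proofs are finite families of recursive programs. Provable correctness of these families reduces the rest of the argument to regular logics.

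**Future Research.** The results do not cover fixpoint variables under unmatched returns, or the visibly pushdown fixpoint logic with chop of [5]. Lemma 6.3 preserves the colour of the target of a return, but not the progress of a least fixpoint passing through it. It also remains to determine whether PDL with the single program $\{c^nr^n:n\ge0\}$ has a natural complete calculus that uses no other recursive programs.
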